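\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\LARGE\bf Quasi-Projective Reduction}

\medskip

{\LARGE\bf via Gordan's Lemma}

\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent A'Campo-Neuen and Hausen proved that a toric variety admits a
universal morphism to a quasi-projective variety exactly when the
corresponding universal toric morphism is onto. We give a short proof
of this theorem, including the existence of the universal toric
morphism and the version for quotients by subgroups of the torus. The
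morphism is written down from the generators of one monoid of
characters, and all assertions follow from a single extension property.
\end{abstract}

\section*{Introduction}

A {\it quasi-projective reduction} of a complex variety $X$ is a
morphism $p\colon X\to R$ with $R$ quasi-projective, such that each
morphism from $X$ to a quasi-projective variety has the form $h\circ p$
for exactly one morphism $h$. If all varieties and morphisms in this
definition are required to be toric, one speaks of a {\it toric
quasi-projective reduction}. The purpose of this note is to give a
simple proof of the following result of A'Campo-Neuen and Hausen
\cite{AH00}:

\begin{maintheorem}
Every toric variety $X$ has a toric quasi-projective reduction
$q\colon X\to Y$. If $q$ is onto, then $q$ is a quasi-projective
reduction of $X$. Otherwise $X$ has no quasi-projective reduction.
\end{maintheorem}

The same article answers a question of Bia\l ynicki-Birula on the
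action of a subtorus $H$ of the acting torus of $X$. Let
$s_1\colon X\to X_1$ be the {\it toric quotient} of \cite{AH99}, that
is, the universal $H$-invariant toric morphism, and let
$q_1\colon X_1\to Y_1$ be the toric quasi-projective reduction of
$X_1$. The answer, which our proof covers as well, reads:

\begin{maintheorem}
Suppose that $X$ is quasi-projective. If $q_1\circ s_1$ is onto, then it
is a categorical quotient of $X$ by $H$ in the category of
quasi-projective varieties. Otherwise no such quotient exists.
\end{maintheorem}

The proof in \cite{AH00} has three parts. The toric reduction is built
from quasi-fans, and its properties are checked with an ampleness
criterion, polytopal completions and stellar subdivisions. Arbitrary
morphisms are then compared with toric ones through Cox's quotient
presentation. Finally, a regular torus action is constructed on a
hypothetical reduction. The later extension to divisorial varieties
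\cite{AH02} also treats the toric reduction and the decomposition of
morphisms separately, by means of convex support maps and of embedding
and lifting theorems.

None of these tools is needed below. Our observation is that the
monomials occurring in a morphism $X\to\PP_m$ can be handled one at a
time, each together with one leading monomial for every orbit of $X$.
The resulting tuples have a fixed length, so they lie in a single
monoid, which is finitely generated by Gordan's lemma. Its generators
define $q$, and the target is quasi-projective by construction. One
extension statement, Proposition~\ref{extend}, then gives the toric
universal property and both directions of the theorems.

Several ingredients come from earlier work. Our tuples are concave
families in the sense of \cite{AH00}, restricted to a fixed length.
Splitting a morphism into monomials is the idea of
\cite[Proposition~2.1]{AH00}; a version with invariant divisors appears
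in the proof of \cite[Theorem~3.3]{Ta}. The procedure of taking a
product of morphisms, normalizing and shrinking is that of
\cite[Theorem~3.2]{AH02}. Morphisms defined near a constructible image,
and openness of this image as a criterion for the existence of a
quotient, are studied in \cite{BB} and \cite{ACH}, respectively. The
removal of a point in Section~2 is the customary argument for the
surjectivity of categorical quotients.

\section*{Notation}

Varieties are irreducible, separated and defined over $\CC$. A {\it
toric variety} is a normal variety containing a torus, its {\it acting
torus}, as an open subset, such that the action of the torus on itself
extends to the variety. There are only finitely many orbits
\cite[3.1.8, 3.2.6]{CLS}. A morphism of toric varieties is {\it toric}
if it restricts to a homomorphism of the acting tori; by density it is
then equivariant.

We fix a toric variety $X$ with acting torus $T$ and orbits
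$O_1,\dots,O_n$, the open one included, and a closed subgroup
$H\subset T$. For Theorem~1 the case $H=\{1\}$ suffices. Let $M$ be the
lattice of characters of $T$ that are trivial on $H$. We write $M$
multiplicatively and view its elements as rational functions on $X$.
Their linear span $\CC[M]$ is the coordinate ring of the torus $T/H$.

As $X$ is normal, a rational function is regular at $x\in X$ precisely
when its order $\ord_E$ is nonnegative for each prime divisor $E$
through $x$. The prime divisors disjoint from $T$ are called {\it
boundary divisors}. They are $T$-stable and finite in number. Hence a
character $a$ is regular at one point of $O_i$ if and only if it is
regular at all of them, and this means $\ord_E(a)\ge0$ for all boundary
divisors $E\supset O_i$. We then call $a$ {\it regular along} $O_i$.

The only fact from convex geometry that we use is {\it Gordan's lemma}
\cite[1.2.17]{CLS}: the points of a lattice at which finitely many given
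integral linear forms are nonnegative form a finitely generated monoid.

\section{Construction of the Toric Reduction}

Consider the monoid
\[
C:=\{(a_0,\dots,a_n)\in M^{n+1};\ a_j/a_i \text{ is regular along } O_i
\text{ for all } i\ge1,\ j\ge0\}.
\]
Note that no orbit is attached to the entry $a_0$. Since $C$ is defined
by finitely many inequalities $\ord_E(a_j)\ge\ord_E(a_i)$, Gordan's
lemma provides generators $c_1,\dots,c_r$. Every $c\in C$ gives an
$H$-invariant toric morphism
\[
g_c:=[a_0:\dots:a_n]\colon X\to\PP_n;
\]
to see that it is defined at the points of $O_i$, divide by $a_i$. Put
\[
g:=(g_{c_1},\dots,g_{c_r})\colon X\to(\PP_n)^r .
\]
The closure of $g(X)$ contains the torus $T':=g(T)$ as an open orbit.
The action of $T'$ lifts to the normalization $\overline Y$ of this
closure, so $\overline Y$ is a projective toric variety with acting
torus $T'$. Since $X$ is normal, $g$ lifts to a morphism
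$q\colon X\to\overline Y$. Let $Y$ be the intersection of the finitely
many $T'$-stable open subsets of $\overline Y$ that contain $q(X)$. Then
\[
q\colon X\to Y
\]
is an $H$-invariant toric morphism to a quasi-projective toric variety.
It satisfies $q(T)=T'$, and
\begin{equation}\label{minimal}
\text{the only $T'$-stable open subset of $Y$ containing $q(X)$ is $Y$.}
\end{equation}
As $q$ is dominant, we may regard $\CC(Y)$ as a subfield of $\CC(X)$.

\begin{lemma}\label{descend}
If $(a_0,\dots,a_n)\in C$ and $x\in O_i$, then
$a_0/a_i\in\OO_{Y,q(x)}$.
\end{lemma}

\begin{proof}
The assertion is preserved under products in $C$, so we may assume that
the tuple is one of the generators $c_l$. Then $g_{c_l}=\pi\circ q$ for
a morphism $\pi\colon Y\to\PP_n$. The function $z_0/z_i$ on $\PP_n$ is
regular at $\pi(q(x))$ and pulls back to $a_0/a_i$.
\end{proof}

\begin{proposition}\label{extend}
For every $H$-invariant morphism $f\colon X\to Z$ to a quasi-projective
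variety there are an open set $U\subset Y$ containing $q(X)$ and a
morphism $h\colon U\to Z$ with $f=h\circ q$.
\end{proposition}

\begin{proof}
Embed $Z$ as a locally closed subset of $\PP_m$. The restriction of $f$
to $T$ factors through $T/H$, whose coordinate ring is factorial. Hence
$f=[f_0:\dots:f_m]$ with $f_j\in\CC[M]$ having no common zero on $T$.
Let $B\subset M$ be the finite set of characters that occur in some
$f_j$. For every prime divisor $E$ of $X$ we have
\[
\ord_E(b)\ \ge\ d_E:=\min_j\ord_E(f_j)\qquad\text{for all } b\in B.
\]
Indeed, if $E$ meets $T$, both sides are zero. If $E$ is a boundary
divisor, the functions in $\CC[M]$ of order at least $d_E$ along $E$
form a $T$-stable vector space. This space is therefore spanned by
characters, and since it contains the $f_j$, it contains $B$.

For $x\in X$ choose $k=k(x)$ such that the $k$-th coordinate of $f(x)$
is nonzero. All $f_j/f_k$ are regular at $x$, so $d_E=\ord_E(f_k)$
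whenever $x\in E$. Thus
\begin{equation}\label{monomials}
b/f_{k(x)}\ \text{ is regular at $x$ for all $b\in B$.}
\end{equation}

Now pick a point $x_i$ in each orbit $O_i$. The constant $1$ is a linear
combination of the functions $b/f_{k(x_i)}$, so there is an $a_i\in B$
such that $a_i/f_{k(x_i)}$ does not vanish at $x_i$. By
\eqref{monomials}, the characters $b/a_i$ with $b\in B$ are regular at
$x_i$ and hence along $O_i$. Since $a_1,\dots,a_n$ themselves belong to
$B$, we obtain
\[
(b,a_1,\dots,a_n)\in C\qquad\text{for all } b\in B.
\]

Let $x\in O_i$ be arbitrary. By Lemma~\ref{descend}, the ring
$\OO_{Y,q(x)}$ contains all $b/a_i$, and so it contains their linear
combinations $f_j/a_i$. Moreover, $f_{k(x)}/a_i$ does not vanish at
$q(x)$, because its inverse is regular at $x$ by \eqref{monomials}.
Therefore $[f_0:\dots:f_m]$ is a rational map from $Y$ to $\PP_m$ that
is defined at every point of $q(X)$. Call it $h$; then $f=h\circ q$. As
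$q(X)$ is dense, $h$ takes its values in the closure of $Z$. Since $Z$
is open in its closure, $U:=h^{-1}(Z)$ is open in $Y$.
\end{proof}

\begin{proposition}\label{toric}
Every $H$-invariant toric morphism $f\colon X\to Z$ to a
quasi-projective toric variety equals $h\circ q$ for a unique toric
morphism $h\colon Y\to Z$.
\end{proposition}

\begin{proof}
Take $h\colon U\to Z$ as in Proposition~\ref{extend}, with $U$ the full
domain of definition of this rational map to $Z$. Since $q(T)=T'$, the
restriction of $h$ to $T'$ is a homomorphism to the acting torus of $Z$.
For $t\in T'$, the morphism $y\mapsto h(t)\cdot h(t^{-1}\cdot y)$ is
defined on $t\cdot U$ and agrees with $h$ on $T'$. Hence
$t\cdot U\subset U$, and \eqref{minimal} gives $U=Y$. Uniqueness holds
because $q$ is dominant.
\end{proof}

\section{Proofs of the Theorems}

Following \cite{AH00}, we call an $H$-invariant morphism
$p\colon X\to R$ with $R$ quasi-projective an {\it $H$-invariant
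quasi-projective reduction} if all $H$-invariant morphisms from $X$ to
quasi-projective varieties factor uniquely through it. Let
$q\colon X\to Y$ be the morphism of Section~1.

\begin{proposition}\label{criterion}
If $q$ is onto, then it is an $H$-invariant quasi-projective reduction
of $X$. Conversely, if such a reduction exists, then $q$ is onto.
\end{proposition}

\begin{proof}
If $q$ is onto, then $U=Y$ in Proposition~\ref{extend}, and $h$ is
unique.

Conversely, let $p\colon X\to R$ be an $H$-invariant quasi-projective
reduction. Proposition~\ref{extend} gives $h\colon U\to R$ with
$p=h\circ q$. Suppose that there is a point $y\in U\setminus q(X)$. Then
$q$ maps $X$ to the quasi-projective variety $Y\setminus\{y\}$, so
$q=\alpha\circ p$ for some $\alpha\colon R\to Y\setminus\{y\}$. The
morphism $\alpha\circ h\colon U\to Y$ is the identity on the dense
subset $q(X)$, and hence on $U$. This yields $\alpha(h(y))=y$, a
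contradiction. So $q(X)=U$ is open. It is also $T'$-stable, and
\eqref{minimal} gives $q(X)=Y$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Take $H=\{1\}$. By Proposition~\ref{toric}, $q$ is the toric
quasi-projective reduction of $X$. The remaining assertions are
Proposition~\ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem 2]
By the definitions of $s_1$ and $q_1$, the $H$-invariant toric morphism
$q_1\circ s_1$ has the universal property of Proposition~\ref{toric}.
So it agrees with $q$ up to an isomorphism $Y_1\cong Y$, and
Proposition~\ref{criterion} applies.
\end{proof}

We also recover the most general statement of \cite{AH00}. For arbitrary
$X$ and $H$, write $H=\Gamma H^0$, where $\Gamma$ is finite and $H^0$ is
a subtorus. Let $\gamma\colon X\to X/\Gamma$ be the geometric quotient,
a surjective toric morphism. Let $s_1\colon X/\Gamma\to X_1$ be the toric
quotient by $H^0$, and let $q_1$ be the toric quasi-projective reduction
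of $X_1$.

\begin{maintheorem}
If $q_1\circ s_1$ is onto, then $q_1\circ s_1\circ\gamma$ is an
$H$-invariant quasi-projective reduction of $X$. Otherwise $X$ has no
such reduction.
\end{maintheorem}

\begin{proof}
An $H$-invariant toric morphism from $X$ to a quasi-projective toric
variety factors successively, and uniquely, through $\gamma$, $s_1$ and
$q_1$. As before, this identifies $q_1\circ s_1\circ\gamma$ with $q$.
Since $\gamma$ is onto, Proposition~\ref{criterion} gives the assertion.
\end{proof}

\section{Examples}

The first example shows why the construction needs the extra entry $a_0$
and the passage from $\overline Y$ to $Y$.

\begin{example}
Let $X=\CC^*$ with coordinate $z$, and let $H=\{1\}$. Then $n=1$, and
$C=M^2$ is generated by $(z^{\pm1},1)$ and $(1,z^{\pm1})$. We get
$\overline Y=\PP_1$ and $Y=\CC^*$. Without the entry $a_0$, all the
morphisms $g_c$ would be constant. \quad$\diamondsuit$
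\end{example}

Next we recompute \cite[Example~3.4]{AH00} from the monoid $C$. It shows
that one cannot always take $U=Y$ in Proposition~\ref{extend}.

\begin{example}
Let
\[
X=\{z\in\CC^4;\ z_1z_2\ne0 \text{ or } z_3z_4\ne0\},\qquad
H=\{(t,t,1,t^{-1});\ t\in\CC^*\}.
\]
The lattice $M$ has the basis $w_1=z_1z_4$, $w_2=z_2z_4$, $w_3=z_3$. Let
$O_1$ and $O_2$ be the orbits given by $z_1=z_2=0$ and $z_3=z_4=0$,
respectively. A character $w_1^{u_1}w_2^{u_2}w_3^{u_3}$ is regular along
$O_1$ exactly when $u_1,u_2\ge0$, and along $O_2$ exactly when $u_3\ge0$
and $u_1+u_2\ge0$.

For a tuple in $C$ this forces $a_1/a_2$ to be a power of $w_3$. Hence
every $a_j/a_2$ is regular along both orbits, that is, a monomial in the
$w_l$ with nonnegative exponents. So $g$ factors through
$w=(w_1,w_2,w_3)\colon X\to\CC^3$. If we include the tuples
$(w_l,1,\dots,1)$ among the generators, the induced map
$\CC^3\to(\PP_n)^r$ is a locally closed embedding. Since $w(X)$ contains
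the origin, we find $Y=\CC^3$ and $q=w$.

The point $(1,0,0)$ is not in $w(X)$, so $X$ has no quotient by $H$ among
quasi-projective varieties. Explicitly, $[w_1-1:w_2:w_3]$ is an
$H$-invariant morphism $X\to\PP_2$, and the corresponding rational map on
$Y$ is undefined at $(1,0,0)$. \quad$\diamondsuit$
\end{example}

\begin{thebibliography}{9}

\bibitem{AH99} A. A'Campo-Neuen, J. Hausen: Quotients of toric varieties
by the action of a subtorus. T\^ohoku Math. J. {\bf 51} (1999), 1--12.

\bibitem{AH00} A. A'Campo-Neuen, J. Hausen: Quasi-projective reduction
of toric varieties. Math. Z. {\bf 233} (2000), 697--708;
arXiv:math/9805118.

\bibitem{AH02} A. A'Campo-Neuen, J. Hausen: Quotients of divisorial
toric varieties. Michigan Math. J. {\bf 50} (2002), 101--123;
arXiv:math/0001131.

\bibitem{ACH} I. V. Arzhantsev, D. Celik, J. Hausen: Factorial algebraic
group actions and categorical quotients. J. Algebra {\bf 387} (2013),
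87--98; arXiv:0908.0443.

\bibitem{BB} A. Bia\l ynicki-Birula: Categorical quotients. J. Algebra
{\bf 239} (2001), 35--55.

\bibitem{CLS} D. A. Cox, J. B. Little, H. K. Schenck: Toric Varieties.
Graduate Studies in Mathematics 124, Amer. Math. Soc., Providence, 2011.

\bibitem{Ta} H. Tanaka: Contraction images of toric varieties.
arXiv:2208.01454.

\end{thebibliography}

\end{document}
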